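\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\noindent 53C42, 53B25, 35L60, 37K25
\bigskip

\begin{center}
{\Large\bf Torsionless Submanifolds of Constant Curvature, Complete Chebyshev Nets, and Entire Positive Solutions of the Generalized Sine-Gordon Equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that in every dimension $n\ge3$ the Gauss--Codazzi--Ricci equations of $n$-dimensional submanifolds of curvature $-1$ in $E^{2n-1}$ have real-analytic solutions that are defined on all of $\R^n$ and give a nondegenerate metric everywhere. Thus the nonexistence statement on which Hilbert's theorem rests for $n=2$ is false in all higher dimensions. Every local immersion, after shrinking its domain, extends to one with a complete asymptotic Chebyshev net. Moreover, any coordinates on any compact ball in hyperbolic space can be approximated, up to scale, by the global principal coordinates of such an immersion. In particular, the Hazzidakis area bound has no analogue for $n\ge 3$. The same results hold for flat torsionless submanifolds of $S^{2n-1}\subset E^{2n}$. The metrics we obtain are incomplete.
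\end{abstract}

\section{Introduction. The generalized sine-Gordon equation and Hilbert's theorem}

The subject of this paper is the global solvability of the system
\begin{equation}\label{gsg}
\begin{gathered}
\pa_ja_i=f_{ji}a_j,\qquad \pa_ia_i=-\sum_l f_{il}a_l,\qquad \sum_l a_l^2=1,\qquad \pa_kf_{ij}=f_{ik}f_{kj},\\
\pa_jf_{ij}+\pa_if_{ji}+\sum_l f_{il}f_{jl}=0,\qquad
\pa_if_{ij}+\pa_jf_{ji}+\sum_l f_{li}f_{lj}=-Ka_ia_j
\end{gathered}
\end{equation}
for functions $a_i$, $f_{ij}$ of $x=(x_1,\dots,x_n)$. Here $i,j,k$ are distinct, $f_{ii}=0$, and $K$ is a real constant. For $K=-1$ this is the {\it generalized sine-Gordon equation} \cite{Am,Te1}. We call a solution {\it entire} if it is smooth on $\R^n$, and {\it positive} on a set if all $a_i>0$ there. We prove that {\it for every $n\ge3$ the generalized sine-Gordon equation has entire solutions that are positive on all of $\R^n$.}

Positive solutions describe the $n$-dimensional submanifolds of curvature $K$ in the space form of dimension $2n-1$ and curvature $K+1$. They belong to the class of flat torsionless submanifolds of pseudo-Euclidean spaces, whose equations and linear problem were given by Mokhov \cite{Mok} together with their reduction to the associativity equations. For $K=0$ they are the flat torsionless $n$-dimensional submanifolds of $E^{2n}$ lying on the unit sphere. For $K=-1$ one regards $E^{2n-1}$ as a horosphere of the hyperboloid in Minkowski space; the cone over the submanifold is then flat and torsionless. The theory in \cite{Mok} is local. The basic global question is whether the submanifold can remain regular for all values of the independent variables.

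For $n=2$ and $K=-1$ it cannot. With $a=(\cos\varphi,\sin\varphi)$ the system becomes $\pa_1^2\varphi-\pa_2^2\varphi=\sin\varphi\cos\varphi$. Hilbert's theorem \cite{Hi}, that $H^2$ has no isometric immersion in $E^3$, is proved in two steps. First, a complete surface gives an entire solution with $0<\varphi<\pi/2$. Second, there is no such solution. In addition, by the formula of Hazzidakis \cite{Ha}, every asymptotic rectangle has area less than $2\pi$.

Moore \cite{Mo1}, building on Cartan \cite{Ca}, carried out the first step in all dimensions and stated the conjecture that $H^n$ has no isometric immersion in $E^{2n-1}$; see \cite{Br,DOV} for its history. Complete manifolds that are not simply connected were excluded by Xavier \cite{Xa} (for nonelementary fundamental groups) and Nikolayevsky \cite{Ni}. The second fundamental form of an immersion of $H^n$ would have to grow exponentially \cite{DOV}. The B\"acklund transformations and the inverse scattering method \cite{Te1,ABT} produce many entire solutions, but to our knowledge no entire positive solution with $K<0$ was known in any dimension.

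We show that the second step fails for every $n\ge3$. Each germ of a positive solution extends to an entire positive solution, and there are real-analytic ones (Theorem \ref{main}). Each parametrized compact ball in $H^n$ is, after rescaling the parameters, uniformly close to the principal coordinate chart of an entire positive solution (Theorem \ref{hprinciple}). Hence domains carrying a complete asymptotic Chebyshev net can contain arbitrarily large balls of $H^n$.

Our metrics are incomplete, and we neither prove nor disprove the conjecture itself. A recent preprint of Moore \cite{Mo2} announces an extension of Hilbert's theorem to higher dimensions; we do not use that work and have not checked it. Our results show that a proof of the conjecture can proceed neither by excluding entire positive solutions nor by a universal bound for the volumes of coordinate polyhedra that exhaust $\R^n$.

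The construction uses rapid oscillations, as in the convex integration of Nash and Gromov \cite{Na,Gr}. However, the system is overdetermined, and an oscillation cannot be localized: it fills a whole layer between two hyperplanes $x_i\pm x_j=\mathrm{const}$. A strong oscillation stretches such a layer in the $x$-space while hardly changing its image, but it destroys positivity unless $a_j/a_i$ is almost constant along the hyperplanes. The new point is that for $n\ge3$ weak oscillations in the other directions refract a given one. We use this to make $a_j/a_i$ almost constant on a set of hyperplanes of definite measure.

\section{Fundamental equations of submanifolds of constant curvature in the smallest codimension}

We write $U=(a,f)$, regard $a$ as a column, and introduce the 1-forms
\[
\omega'_{ij}=f_{ij}dx_i-f_{ji}dx_j,\qquad \omega_{ij}=f_{ji}dx_i-f_{ij}dx_j,\qquad \zeta_i=a_idx_i .
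\]
System \eqref{gsg} says that $|a|=1$ and
\begin{equation}\label{str}
da+\omega'a=0,\qquad d\omega'+\omega'\wedge\omega'=0,\qquad d\omega+\omega\wedge\omega=K\,\zeta\wedge\zeta^T .
\end{equation}
For arbitrary $a$ and $f$ we have the identity
\begin{equation}\label{tors}
(d\zeta+\omega\wedge\zeta)_i=(da+\omega'a)_i\wedge dx_i .
\end{equation}
So for an entire solution $(\omega,\zeta)$ satisfies the structure equations of the simply connected space form $Q^n_K$ of curvature $K$. It defines a {\it developing map} $\Phi:\R^n\to Q^n_K$, unique up to isometries, and an orthonormal frame $e_i$ along it with $\pa_i\Phi=a_ie_i$. The map $\Phi$ is 1-Lipschitz. Where $U$ is positive, $\Phi$ is a local diffeomorphism, orientation-preserving for the orientation given by the frame. When we alter a solution outside an open set, we keep its developing map on that set.

By \eqref{str} there is also an orthogonal matrix $A(x)$ with first row $a^T$ and $dA=A\omega'$. We recall the classical correspondence \cite{Ca,Mo1,Am,Te1}.

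\medskip\noindent{\bf The Cartan--Moore correspondence.} {\it A positive solution on a simply connected domain defines an immersion in $Q^{2n-1}_{K+1}$ with zero torsion, constant curvature $K$, and fundamental forms
\[
{\bf I}=\sum_i a_i^2dx_i^2,\qquad {\bf II}_\nu=\sum_i a_iA_{\nu i}dx_i^2,\quad 2\le\nu\le n .
\]
Locally, every $n$-dimensional submanifold of curvature $K$ in $Q^{2n-1}_{K+1}$ arises in this way.}
\medskip

The $x_i$ are the {\it principal coordinates}. The vectors $\pm\pa_1\pm\dots\pm\pa_n$ are the asymptotic directions and have unit length; their integral curves form the {\it asymptotic Chebyshev net}. An entire positive solution is therefore a submanifold on which this net is complete.

We call the linear forms $x_i\pm x_j$, $i<j$, {\it roots}. An {\it oriented root} is a root or its negative. We identify a root with its differential and with a vector of length $\sqrt2$. The system and positivity are invariant under translations, permutations of indices, and the reflections $x_j\mapsto-x_j$, $f_{jk}\mapsto-f_{jk}$. Hence all oriented roots are equivalent. A {\it root polytope} is a compact polytope with nonempty interior given by inequalities $\alpha(x)\le c_\alpha$, where $\alpha$ runs over the oriented roots. We write $P_\ell$ for the one with all $c_\alpha=\ell$.

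For $\beta=x_i\mp x_j$ put $p_\beta=(f_{ij}\pm f_{ji})/2$ and $E_\beta=(E_{ij},\pm E_{ij})$, where $E_{ij}$ is the standard basis of $\mathfrak{so}(n)$. Then
\[
\Omega:=(\omega',\omega)=\sum_\beta p_\beta E_\beta\,\beta .
\]
The $E_\beta$ are orthonormal for an invariant scalar product on $\mathfrak{so}(n)\oplus\mathfrak{so}(n)$. The number $\langle[E_\beta,E_\gamma],E_\delta\rangle$ is nonzero only if the three roots are distinct and linearly dependent. In that case $\gamma\wedge\delta$ is divisible by $\beta$, and so is $dx_i\wedge dx_j$ for $\beta=x_i\mp x_j$. Thus the last two equations of \eqref{str} take the form
\begin{equation}\label{root}
(dp_\beta-q_\beta)\wedge\beta=0 ,
\end{equation}
where $q_\beta$ is a 1-form whose coefficients are quadratic in the $p_\gamma$ with $\gamma\ne\beta$, plus a multiple of $Ka_ia_j$.

For a constant vector $w$ consider
\begin{equation}\label{eta}
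\eta_w=\sum_\beta p_\beta^2\,\beta(w)\,\beta+\frac K2\sum_i w_ia_i^2\,dx_i .
\end{equation}
By \eqref{root}, the cubic terms in the differential of the first sum are multiples of $\iota_w(\beta\wedge\gamma\wedge\delta)$ for dependent triples, and they vanish. What remains is $K\sum_{i<j}\omega_{ij}(w)\,\zeta_i\wedge\zeta_j$. By the first equation of \eqref{str}, this cancels the differential of the second term. We have obtained the usual quadratic conservation laws.

\begin{lemma}\label{closed}
The forms $\eta_w$ are closed on every solution.
\end{lemma}

By a solution on a linear subspace $V\subset\R^n$ we mean functions $a,p_\beta$ on $V$, with $|a|=1$, that satisfy the restriction of \eqref{str} to $V$. Lemma \ref{closed} remains true for them if $w\in V$.

\section{Global solvability of the Cauchy and Goursat problems}

We need entire solutions with large data, for the moment with no regard to positivity. For small rapidly decreasing data compare \cite{ABT,Te2}.

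\begin{proposition}\label{exist}
Let $V\subset\R^n$ be a subspace on which the roots are pairwise linearly independent, and let $H\subset V$ be a hyperplane. Every smooth solution on $H$ extends to a smooth solution on $V$. If no root vanishes on $H$, the extension is unique. If a root $\alpha$ vanishes on $H$, then $p_\alpha$ does not enter the equations on $H$. In this case $p_\alpha$ can be prescribed arbitrarily on a line through $0$ transversal to $H$, and this determines the extension.
\end{proposition}

\begin{proof}
Write points of $V$ as $(s,y)$ with $y\in H$, so that the transversal line is $y=0$. It is enough to treat $s\ge0$. If no root vanishes on $H$, omit everything that concerns $\alpha$. For $\beta\ne\alpha$ choose $v_\beta\in V\cap\ker\beta$ with $s(v_\beta)=1$ on which no other root vanishes. Every solution satisfies
\begin{equation}\label{evol}
\begin{gathered}
\pa_sa=-\omega'(\pa_s)a,\qquad \pa_{v_\beta}p_\beta=q_\beta(v_\beta)\quad(\beta\ne\alpha),\\
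p_\alpha(s,y)=p_\alpha(s,0)+\int_0^1q_\alpha(y)\big|_{(s,\tau y)}\,d\tau .
\end{gathered}
\end{equation}
Choose a basis $w_i$ of $H$ with $\beta(w_i)\ne0$ for all $\beta\neq\alpha$, and let $\|y\|$ be the maximum norm in this basis. We work in the pyramids $\Gamma=\{s\ge0,\ \|y\|\le\rho-Cs\}$, where $C$ is a large fixed constant and $\rho$ is arbitrary.

Substitute the last formula of \eqref{evol} in the others and integrate along the characteristics. Picard iteration gives a unique solution of \eqref{evol} in $\Gamma$ for a time that depends only on the supremum of the data. Its derivatives satisfy linear equations of the same kind. Hence it is smooth and can be continued as long as it is bounded. Clearly $|a|=1$.

{\it Compatibility.} Put $\mathcal D=da+\omega'a$ and $\mathcal E_\beta=(dp_\beta-q_\beta)\wedge\beta$. By the Bianchi identity and \eqref{tors}, the forms $d\mathcal D$ and $d\mathcal E_\beta$ are linear combinations, with smooth coefficients, of $\mathcal D$ and the $\mathcal E_\gamma$. Moreover, $\mathcal E_\alpha$ does not occur in $d\mathcal E_\alpha$. Equations \eqref{evol} say that
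\[
\iota_{\pa_s}\mathcal D=0,\qquad \iota_{v_\beta}\mathcal E_\beta=0,\qquad \iota_Z\mathcal E_\alpha=0,
\]
where $Z$ is the radial vector field of the slices $s=\mathrm{const}$. The homotopy formula for the flow of $Z$ bounds $\mathcal E_\alpha$ on each slice by the supremum of the other defects there. By Cartan's formula, these satisfy homogeneous linear transport equations along $\pa_s$ and $v_\beta$. They vanish at $s=0$, because their restrictions to $H$ and their contractions with a transversal vector vanish. By Gronwall's inequality all defects are zero.

{\it A priori bound.} By Lemma \ref{closed}, $\eta_w=dT_w$, where $T_w$ is linear in $w$ and is bounded on the base of $\Gamma$ in terms of the data. Put $v_i^\pm=\pm w_i+\tau\pa_s$, with $\tau>0$ so small that $\beta(v_i^\pm)$ has the sign of $\pm\beta(w_i)$ for all $\beta\ne\alpha$. We take $C\ge1/\tau$. Since $\alpha(w_i)=0$, formula \eqref{eta} gives
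\[
\pa_{v_i^+}T_{w_i}\ge-\mathrm{const},\qquad \pa_{v_i^-}T_{w_i}\le\mathrm{const}.
\]
Following both directions back to the base, we see that $T_{w_i}$ is bounded. Hence $\int p_\beta^2$, $\beta\ne\alpha$, is bounded on all segments of $\Gamma$ parallel to $w_i$. Integrating $\pa_{w_i}p_\alpha=q_\alpha(w_i)$ along a broken line from the axis, we find that $p_\alpha$ is bounded.

The term with $p_\alpha$ in \eqref{eta} is now harmless, so the same argument bounds $T_w$ for $w=v_1^+$. By linearity every $T_w$ is bounded. Taking $w=v_\beta$, we bound $\int p_\gamma^2$, $\gamma\ne\beta$, on segments parallel to $v_\beta$. Then \eqref{evol} bounds $p_\beta$. So the solution exists in all of $\Gamma$, and we let $\rho\to\infty$.
\end{proof}

Fix a flag $V_1\subset V_2\subset\dots\subset V_n=\R^n$ such that no root vanishes on the line $V_1$ and the roots are pairwise independent on $V_2$. We call $a(0)$ and the functions $p_\beta|_{V_1}$ the {\it Cauchy data}.

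\begin{corollary}\label{cauchy}
Arbitrary smooth Cauchy data define a unique entire solution. For some constant $C_0\geq 1$, its restriction to $P_{\ell/C_0}$ depends only on the data on $V_1\cap P_\ell$, and does so continuously in the uniform norm. Real-analytic data give a real-analytic solution. Every germ of a solution is the germ of an entire solution.
\end{corollary}

\begin{proof}
Apply Proposition \ref{exist} along the flag. The domain of dependence and the continuity follow from the integral equations and the a priori bound. The characteristics are real straight lines. So for analytic data the integral equations can be solved, on each compact set, for $y$ in a thin complex neighbourhood, and the solution is holomorphic in $y$. Analyticity in all variables follows from the Cauchy--Kovalevskaya theorem and uniqueness. To extend a germ, extend its Cauchy data.
\end{proof}

\section{Corrugation of solutions and refraction of corrugations}

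From now on $n\ge3$. In this section and the next we take
\[
\alpha=x_1-x_2,\qquad H=\ker\alpha,\qquad x=y+\tfrac12s\alpha=(s,y),\quad y\in H,
\]
so that $s=\alpha(x)$. By symmetry, the results apply to every oriented root. Let $R_\theta$ be the rotation of the first two components of a vector through the angle $\theta$.

Put $z_0=(x_1+x_2)/2$, $z_j^\pm=z_0\pm x_j$ for $j\ge3$, and $S=\mathrm{diag}(1,-1)$. Then
\[
x_1\pm x_j=z_j^\pm+s/2,\qquad x_2\pm x_j=z_j^\pm-s/2 .
\]
Let $u_j^\pm=(p_{x_1\pm x_j},\,p_{x_2\pm x_j})^T$. The components of $\omega'$, $\omega$, $\zeta$ that involve the index $1$ or $2$ are
\begin{equation}\label{comp}
\begin{gathered}
\frac12\binom{\omega'_{1j}\mp\omega_{1j}}{\omega'_{2j}\mp\omega_{2j}}=u_j^\pm\,dz_j^\pm+\frac12Su_j^\pm\,ds,\qquad
\binom{\zeta_1}{\zeta_2}=\Big(dz_0+\frac12S\,ds\Big)\binom{a_1}{a_2},\\
\tfrac12(\omega'_{12}+\omega_{12})=p_\alpha\,ds,\qquad \tfrac12(\omega'_{12}-\omega_{12})=2p_{x_1+x_2}\,dz_0 .
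\end{gathered}
\end{equation}
The other components do not contain $ds$.

Given a function $\theta(s)$, apply the gauge transformation $R_{\theta(s)}$ to both connections. It preserves \eqref{str} and the developing map. The new forms are again given by \eqref{comp}, with $a$, $u_j^\pm$, $p_\alpha$, $S$ replaced by
\[
\hat a=R_\theta^{-1}a,\qquad \hat u_j^\pm=R_\theta^{-1}u_j^\pm,\qquad r=p_\alpha-\theta',\qquad \Sigma=R_\theta^{-1}SR_\theta=m_1S+m_2S'.
\]
Here $(m_1,m_2)=(\cos2\theta,\sin2\theta)$ and $S'=-\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

Let $Y$ consist of $\hat a$, the $\hat u_j^\pm$, and the remaining $p_\gamma$ with $\gamma\ne\alpha$. Evaluate \eqref{str} on $\pa_s$ and on pairs $(\pa_s,w)$ with $w\in H$. Apart from $\pa_sY$, every term contains exactly one factor $\Sigma$ or $r$. One of the equations has the form $d_yr=m_1B_1(Y)+m_2B_2(Y)$ with polynomial $B_l$. The others express $\pa_sY$. In them, derivatives in $y$ occur only in the terms $\frac12\Sigma\,\pa_w\hat u_j^\pm$, where $w$ is a fixed vector with $z_j^\pm(w)=1$. After integrating the equation for $r$ radially, we obtain
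\begin{equation}\label{Y}
\pa_sY=\sum_{l=1}^2m_l(s)\big(L_lY+N_l(Y)\big)+r(s,0)\,JY .
\end{equation}
Here the $L_l$ are first-order operators in $y$ with constant symmetric coefficient matrices, and $J$ is a constant matrix. The $N_l$ are built from polynomials in $Y$ and their integrals along radii.

The essential fact is that \eqref{Y} is affine in $(m_1,m_2)$. It leads to the following lemma.

\begin{lemma}[corrugation]\label{corr}
Let $U$ be an entire solution and $c\in\R$. Let $\kappa:\R\to(0,1]$ be piecewise smooth and equal to $1$ for $s\le c$. Let $\theta_k$ be smooth functions that vanish for $s\le c$ and satisfy $e^{2i\theta_k}\to\kappa$ weakly on bounded intervals. Put
\[
\sigma(s)=c+\int_c^s\kappa,\qquad \Pi(s,y)=(\sigma(s),y).
\]
Then there are entire solutions $U_k$, equal to $U$ for $s\le c$, such that locally uniformly
\[
a_k-R_{\theta_k(s)}\,(a\circ\Pi)\to0,\qquad \Phi_k\to\Phi\circ\Pi .
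\]
\end{lemma}

\begin{proof}
The pull-backs by $\Pi$ of the forms of $U$ are given by \eqref{comp} with $\kappa S$ in place of $S$ and $\bar r=\kappa\,(p_\alpha\circ\Pi)$ in place of $p_\alpha$. So the corresponding $\bar Y$ solves \eqref{Y} with $(\bar m_1,\bar m_2)=(\kappa,0)$. It is smooth in $y$ and locally Lipschitz in $s$, together with all its $y$-derivatives.

Choose smooth, locally uniformly bounded functions $r_k(s)$ that equal $\bar r(s,0)$ for $s\le c$ and tend to $\bar r(s,0)$ in $L^1_{\rm loc}$. By Proposition \ref{exist} there is an entire solution $U_k$ with the data of $U$ on $s=c-1$ and with $p_\alpha(s,0)=\theta_k'(s)+r_k(s)$. By uniqueness, $U_k=U$ for $s\le c$. In the gauge $R_{\theta_k}$ it gives a solution $Y_k$ of \eqref{Y}, with coefficients $m_{l,k}$.

The functions $\mu_l(s)=\int_c^s(m_{l,k}-\bar m_l)$ tend to zero locally uniformly. Put
\[
G_l=L_l\bar Y+N_l(\bar Y),\qquad Z=Y_k-\bar Y-\sum_l\mu_lG_l .
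\]
Then $Z=0$ at $s=c$, and
\begin{multline*}
\pa_sZ-\sum_lm_{l,k}L_lZ=\sum_lm_{l,k}\big(N_l(Y_k)-N_l(\bar Y)\big)+r_kJ(Y_k-\bar Y)\\
+\big(r_k-\bar r(s,0)\big)J\bar Y+\sum_{l,l'}m_{l,k}\mu_{l'}L_lG_{l'}-\sum_l\mu_l\,\pa_sG_l .
\end{multline*}
Fix an integer $N>n$. The maps $N_l$ are Lipschitz on bounded sets of the Sobolev space $H^N$ of a ball centred at $y=0$. For the radial integrals this follows by rescaling in the derivatives of order $N$, and from the Sobolev embedding in order $0$.

The left-hand side is a symmetric hyperbolic operator whose coefficients are bounded and independent of $y$. Apply the $H^N$ energy estimate on balls $|y|\le\rho-Cs$. On any truncated cone, and as long as $\|Z\|_{H^N}\le1$, it gives
\[
\|Z\|_{H^N}\le\mathrm{const}\,\big(\sup|\mu|+\|r_k-\bar r(\cdot,0)\|_{L^1}\big),
\]
with a constant independent of $k$. Hence $Y_k\to\bar Y$ locally uniformly, which proves the assertion about $a_k$.

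In the gauge $R_{\theta_k}$, the coefficients of the frame equations for $\Phi_k$ along the axis $y=0$ are bounded and converge weakly. Along the slices they converge uniformly. Integrating first along the axis and then along the slices gives $\Phi_k\to\Phi\circ\Pi$.
\end{proof}

We now modulate the phase of a corrugation along $H$, without changing the solution on a given polytope $P_\ell$. Fix $\ell>0$ and $c_1>3\ell$. Choose among the $z_j^\pm$ a system of linear coordinates $z_1,\dots,z_{n-1}$ on $H$; this is where $n\ge3$ is used. Let $\mathcal C$ be the convex cone of functions $g=\sum_ig_i(z_i)$ on $H$ in which each $g_i\in C_c^\infty(\R)$ either is zero or satisfies
\begin{equation}\label{cone}
z\,g_i'(z)<0\qquad\text{for }\ \ell/2\le|z|\le c_1 .
\end{equation}

Let $g\in\mathcal C$ and $s_*\in[3\ell,c_1]$. By \eqref{cone}, a nonzero $g_i$ has $g_i'>0$ near the interval $|z+s_*/2|\le\ell$ and $g_i'<0$ near the interval $|z-s_*/2|\le\ell$. Using a partition of unity, we can therefore write
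\[
2g_i'(z)=\tilde h_i'(z-s_*/2)-h_i'(z+s_*/2).
\]
Here $h_i$ and $\tilde h_i$ are smooth and nondecreasing, vanish on $[-\ell,\ell]$, and have compactly supported derivatives. For a suitable constant $b$, the function
\begin{equation}\label{G}
G(x)=b+\frac12\sum_i\big(\tilde h_i(z_i-s/2)-h_i(z_i+s/2)\big)
\end{equation}
satisfies $G(s_*,y)=g(y)$.

A {\it stretching} of a compact interval $I$ is a map $\Pi(s,y)=(\sigma(s),y)$ of the following kind. The function $\sigma$ is an increasing piecewise linear homeomorphism of $\R$, equal to the identity to the left of $I$, with $\sigma'\le1$ everywhere and $\sigma'=1$ outside $\sigma^{-1}(I)$. We say that $\Pi$ stretches $I$ to the length $|\sigma^{-1}(I)|$. Angle brackets will denote the mean value of a periodic function.

\begin{lemma}[refraction]\label{refr}
Let $U$ be an entire solution, and let $G$ be as in \eqref{G}. Let $\theta$ be a smooth periodic function for which $\kappa=\langle e^{2i\theta}\rangle$ is real and positive. Let $I\subset[3\ell,\infty)$ be a compact interval, and let $\Pi$ be its stretching with $\sigma'=\kappa$ on $\tilde I=\sigma^{-1}(I)$. Then there are entire solutions $U_k$, equal to $U$ on $P_\ell$, such that locally uniformly
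\[
a_k-R_{\chi_k(x)\,\theta(ks+G(x))}\,(a\circ\Pi)\to0,\qquad \Phi_k\to\Phi\circ\Pi .
\]
Here $0\le\chi_k\le1$. For large $k$ we have $\chi_k=0$ where $s\notin\tilde I$, and $\chi_k=1$ on any given compact subset of $\operatorname{int}\tilde I\times H$.
\end{lemma}

\begin{proof}
Let $\chi^0_k(s)$ be a cut-off function that vanishes outside $\tilde I$ and within $k^{-1/2}$ of its ends, and equals $1$ at the points of $\tilde I$ more than $2k^{-1/2}$ from the ends. Lemma \ref{corr} with $\theta_k=\chi_k^0(s)\,\theta(ks+b)$ gives solutions $U_k^0$.

The forms $z_i+s/2$ and $z_i-s/2$ are roots, whose scalar products with $\alpha$ are $1$ and $-1$. Split $h_i$ and $\tilde h_i$ into their parts on the two half-lines. This rewrites \eqref{G} as
\[
G(x)=b-\frac12\sum_\beta\langle\alpha,\beta\rangle\,h_\beta(\beta(x)).
\]
The sum is over oriented roots, and each $h_\beta$ is nondecreasing and vanishes on $(-\infty,\ell]$.

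Fix a large $k$. Apply Lemma \ref{corr} to $U_k^0$ successively for each $\beta$, with $c=\ell$ and with $1-h_\beta'/k$ as the weak limit. This limit is produced by angles that alternate rapidly between $\pm\frac12\arccos(1-h_\beta'/k)$, and these are $O(k^{-1/2})$. Take each of these oscillations fast enough. We get an entire solution $U_k$, equal to $U$ on $P_\ell$, such that on the ball $|x|\le k$
\[
a_k=a_k^0\circ\Pi_k+O(k^{-1/2}),\qquad \dist(\Phi_k,\Phi_k^0\circ\Pi_k)\le k^{-1},
\]
where
\[
\Pi_k(x)=x-\frac1{2k}\sum_\beta h_\beta(\beta(x))\,\beta+O(k^{-2}).
\]
Thus $\Pi_k$ tends to the identity, while $k\,\alpha(\Pi_kx)+b=ks+G(x)+O(k^{-1})$. The lemma follows with $\chi_k=\chi_k^0\circ\alpha\circ\Pi_k$.
\end{proof}

\section{Unlimited stretching of a layer within the class of positive solutions}

Where a solution is positive, put $\varphi=\arctan(a_2/a_1)\in(0,\pi/2)$. Lemma \ref{refr} stretches a thin layer by the factor $1/\kappa$. On the hyperplanes of the layer it replaces $\varphi$ by functions close to $\varphi+\theta(t+g)$, where the phase $t$ is equidistributed. The operation can then be repeated, in a different way on different sublayers. We compute the total stretching that can be reached.

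Fix a nonempty compact set $F\subset H$. Let $\mathcal O$ be the set of continuous functions $F\to(0,\pi/2)$, with the uniform norm. Let $\rho(\varphi)$ be the distance from $\varphi(F)$ to $\{0,\pi/2\}$.

A {\it step} at $\varphi\in\mathcal O$ is a pair $(\theta,g)$, where $g\in\mathcal C$ and $\theta$ is a smooth periodic function, of any period, such that
\[
\kappa=\langle e^{2i\theta}\rangle>0,\qquad \varphi(y)+\theta(t)\in(0,\pi/2)\quad\text{for all }y\in F,\ t\in\R .
\]
Define functions $\mathcal V_j:\mathcal O\to[1,\infty]$ by
\[
\mathcal V_0=1,\qquad \mathcal V_{j+1}(\varphi)=\sup_{(\theta,g)}\frac1\kappa\big\langle\mathcal V_j\big(\varphi+\theta(t+g)\big)\big\rangle .
\]
The supremum is over the steps at $\varphi$, and the mean is over $t$. Since $\theta=0$ is allowed, the $\mathcal V_j$ increase to a limit $\mathcal V$. Being a step at $\varphi$ is an open condition on $\varphi$. By Fatou's lemma, all these functions are therefore lower semicontinuous. Since $\kappa\le1$, monotone convergence gives for every step
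\begin{equation}\label{super}
\mathcal V(\varphi)\ge\big\langle\mathcal V\big(\varphi+\theta(t+g)\big)\big\rangle .
\end{equation}

\begin{proposition}\label{infty}
If $\varphi\in\mathcal O$ is the restriction of a smooth function, then $\mathcal V(\varphi)=\infty$.
\end{proposition}

\begin{proof}
{\it 1. Constants.} Take $\theta$ odd, with $|\theta|<\pi/4$, and with $|\theta|$ close to $\pi/4$ on most of the period. Then $\kappa$ is positive and arbitrarily small, so $\mathcal V(\pi/4)=\infty$.

Next suppose that $\mathcal V(\varphi+b)=\infty$ for a constant $b$ with $|b|<\rho(\varphi)$. Take an odd $\theta$ with $|\theta|\le|b|$ that equals $b$ on an interval. Then \eqref{super} gives $\mathcal V(\varphi)=\infty$. By iteration, the property $\mathcal V=\infty$ is preserved under adding constants within $\mathcal O$.

\smallskip
{\it 2. Polynomials.} We claim that for every $m$ there are $C_m,\nu_m>0$ with the following property. Let $g\in\mathcal C$ with $|g|\le1$ on $F$. Let $Q$ be a polynomial of degree at most $m$ whose coefficients are at most $\lambda$ in absolute value. If $\delta=C_m\lambda^{\nu_m}<\rho(\varphi)/2$, then $|Q(g)|\le\delta$ and
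\begin{equation}\label{poly}
\mathcal V(\varphi)\ge(1-\delta)\inf_{|b|\le\delta}\mathcal V\big(\varphi+Q(g)+b\big).
\end{equation}

For $m=0$ take $b=-Q$. For $m>0$ let $q$ be the coefficient of degree $m$, and put $\tau=\lambda^{1/(m+1)}$. This is small, since $C_m$ will be large. Choose a smooth function $\theta_0$ of period $2/\tau+2$ with $|\theta_0|\le2\tau$ and $\theta_0(t)=qt^m$ for $|t|\le1/\tau$. There is a constant $b_0$, $|b_0|\le2\tau$, such that $\theta=\theta_0-b_0$ has $\langle e^{2i\theta}\rangle>0$.

The interval $|t|\le1/\tau-1$ makes up at least the fraction $1-2\tau$ of the period. On it
\[
\theta(t+g)=Q(g)-Q_t(g),
\]
where $Q_t$ has degree at most $m-1$ and coefficients at most $C'\tau$, with $C'$ depending only on $m$. Put $\delta'=C_{m-1}(C'\tau)^{\nu_{m-1}}$. Choose $C_m$ and $\nu_m$ so that $\delta\ge\delta'+2\tau+(m+1)\lambda$ whenever $\lambda\le1$. Then $(\theta,g)$ is a step at $\varphi$, and $\delta'<\rho(\varphi+\theta(t+g))/2$. Apply the induction hypothesis to $\varphi+\theta(t+g)$ and $Q_t$, and then apply \eqref{super}. This proves \eqref{poly}.

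\smallskip
{\it 3. Decomposition.} Put $m=n-1$. We claim that every smooth function $X$ can be written on $F$ as
\begin{equation}\label{dec}
X=\sum_{l=1}^\infty\lambda_lg_l^m,\qquad g_l\in\mathcal C,\quad|g_l|\le1,\quad\sum_l|\lambda_l|^\nu<\infty\ \text{ for all }\nu>0 .
\end{equation}
Extend $X$ from $F$ to a smooth periodic function of $z_1,\dots,z_m$, and expand it in products of sines and cosines of $\xi_iz_i$. The coefficients decrease faster than any power of $|\xi|$.

The function $e(z)=-z^2$ satisfies \eqref{cone}. So does $u+Me$, if $u$ is one of these sines or cosines and $M=\mathrm{const}\,(1+|\xi|)$. After a cut-off far from $F$ and from $[-c_1,c_1]$, each factor $u=(u+Me)-Me$ is thus a difference of two elements of $\mathcal C$ of size $O(1+|\xi|)$. Finally, a product of $m$ elements of $\mathcal C$ is a combination of $m$-th powers of elements of $\mathcal C$:
\[
m!\,g^{(1)}\cdots g^{(m)}=\sum_{\emptyset\ne T\subset\{1,\dots,m\}}(-1)^{m-|T|}\Big(\sum_{i\in T}g^{(i)}\Big)^m .
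\]
Normalizing these elements gives \eqref{dec}.

\smallskip
{\it 4. Conclusion.} Suppose that $X$ has an expansion \eqref{dec} with
\[
\delta:=C_m\sum_l|\lambda_l|^{\nu_m}<\rho(\varphi)/4,
\]
and that $\mathcal V(\varphi+X)=\infty$. Let $X_N$ be the partial sums. Applying \eqref{poly} $N$ times, we get
\[
\mathcal V(\varphi)\ge(1-\delta)\inf_{|b|\le\delta}\mathcal V(\varphi+X_N+b).
\]
By part 1, $\mathcal V(\varphi+X+b)=\infty$ for $|b|\le\delta$. By lower semicontinuity and compactness, the infimum tends to infinity with $N$. So $\mathcal V(\varphi)=\infty$.

Now let $\varphi$ be smooth, and put $X=(\pi/4-\varphi)/M$ for a large integer $M$. Then $\delta=O(M^{-\nu_m})$, and $\rho(\varphi+iX)\ge\rho(\varphi)$ for $0\le i\le M$. Starting from $\varphi+MX=\pi/4$ and descending in $i$, we obtain $\mathcal V(\varphi)=\infty$.
\end{proof}

Next we show that the numbers $\mathcal V_j$ are attained by exact solutions. We write $\varphi_s$ for the function $\varphi(s,\cdot)$ on $F$.

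\begin{lemma}\label{real}
Let $I\subset[3\ell,c_1)$ be a compact interval. Let $U$ be an entire solution that is positive on a compact set $B$ with $B\cap\{s\in I\}=I\times F$. Suppose that
\[
|I|\le v<\int_I\mathcal V_j(\varphi_s)\,ds .
\]
Then for every $\eps>0$ there are a stretching $\Pi$ of $I$ to the length $v$ and an entire solution $\tilde U$ such that:

{\rm (i)} $\tilde U=U$ on $P_\ell$, and $|\tilde a-a|<\eps$ on $B\cap\{s\le\min I\}$;

{\rm (ii)} $\tilde U$ is positive on $\Pi^{-1}(B)$, and $\dist(\tilde\Phi,\Phi\circ\Pi)<\eps$ there.
\end{lemma}

\begin{proof}
For $j=0$ there is no such $v$. Assume the lemma for $j$; we prove it for $j+1$.

{\it A local statement.} Let $s_*\in I$ and $M_*<\mathcal V_{j+1}(\varphi_{s_*})$. Choose a step $(\theta,g)$ at $\varphi_{s_*}$ and a continuous periodic function $W$ with
\[
W(t)<\mathcal V_j\big(\varphi_{s_*}+\theta(t+g)\big),\qquad \langle W\rangle>\kappa M_* .
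\]
By lower semicontinuity, there is $\delta>0$ such that $\mathcal V_j(\psi)>W(t)$ whenever $\psi$ is within $\delta$ of $\varphi_{s_*}+\theta(t+g)$. We may assume that $(\theta,g)$ is a step at all functions within $\delta$ of $\varphi_{s_*}$. Take $G$ as in \eqref{G}.

Let $I'\subset I$ be an interval in a small neighbourhood of $s_*$. Apply Lemma \ref{refr} on $I'$ to $U$, or to any entire solution that is positive on the relevant compact set and whose $a$ is close enough to that of $U$ on $I'\times F$. The stretched interval $\tilde I'$ has length $|I'|/\kappa$. So it also lies close to $s_*$, and in $[3\ell,c_1)$.

The angles $\varphi+\chi_k\theta$ stay in a compact subset of $(0,\pi/2)$. Hence for large $k$ the new solution is positive on the preimage of that compact set. Away from the ends of $\tilde I'$, its angle function $\tilde\varphi_s$ is within $\delta$ of $\varphi_{s_*}+\theta(ks+g)$. Therefore
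\begin{equation}\label{gain}
\liminf_{k\to\infty}\int_{\tilde I'}\mathcal V_j(\tilde\varphi_s)\,ds\ge\frac{|I'|}{\kappa}\langle W\rangle>M_*|I'| .
\end{equation}

{\it The partition.} Choose a continuous function $M(s)<\mathcal V_{j+1}(\varphi_s)$ with $\int_IM>v$. By compactness, $I$ can be divided into intervals $I_l$, to each of which the local statement applies with some data $\kappa_l$ and $M_l\ge\max_{I_l}M$. Then $\sum M_l|I_l|>v\geq\sum|I_l|$. So we can write
\[
v=\sum v_l,\qquad |I_l|\le v_l\le\max(1,M_l)\,|I_l| .
\]

Treat the intervals from right to left, replacing $B$ each time by its preimage. When we reach $I_l$, it has not moved. By (i) and Lemma \ref{refr}, $a$ has changed on $I_l\times F$ as little as we please.

If $v_l\le|I_l|/\kappa_l$, apply Lemma \ref{refr} to a subinterval, possibly empty, chosen so that $I_l$ is stretched to the length $v_l$. Otherwise apply it to all of $I_l$. In this case $|\tilde I_l|<v_l\le M_l|I_l|$. By \eqref{gain}, the induction hypothesis then stretches $\tilde I_l$ further, to the length $v_l$.

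The composition of these finitely many stretchings is the required $\Pi$. The errors can be chosen with sum less than $\eps$.
\end{proof}

For an oriented root $\alpha$, a number $c$, and $L\ge0$, define the {\it cut}
\[
\Pi(x)=x-\tfrac12\min\{L,\ \max(0,\alpha(x)-c)\}\,\alpha .
\]
It collapses the layer $c\le\alpha\le c+L$ onto the hyperplane $\alpha=c$.

\begin{proposition}\label{cut}
Let $\Pi$ be a cut with $c\ge3\ell$, let $C\subset\R^n$ be compact, and let $\eps>0$. Let $U$ be an entire solution that is positive on $\Pi(C)$. Then there is an entire solution $\tilde U$, equal to $U$ on $P_\ell$ and positive on $C$, such that
\[
\dist(\tilde\Phi,\Phi\circ\Pi)<\eps\ \text{ on }C,\qquad |\tilde a-a|<\eps\ \text{ on }C\cap\{\alpha\le c\}.
\]
If $\Phi$ is injective on $\Pi(C)$, then $\tilde\Phi$ can be taken injective on $C$.
\end{proposition}

\begin{proof}
Choose compact neighbourhoods $B_0\subset\operatorname{int}B_1$ of $\Pi(C)$ such that $U$ is positive on $B_1$. If $\Phi$ is injective on $\Pi(C)$, we may assume that it is injective on $B_1$.

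Let $I=[c,c+w]$ and $c_1=c+1$. Let $F$ be the projection to $H$ of $B_1\cap\{s\in I\}$. For small $w$, the solution is positive on $B=B_1\cup(I\times F)$. By Proposition \ref{infty} and monotone convergence, $\int_I\mathcal V_j(\varphi_s)\,ds\to\infty$. So Lemma \ref{real} gives a stretching $\Pi'$ of $I$ to the length $L+w$, and a solution $\tilde U$. (If $F$ is empty, use Lemma \ref{corr} instead.) We have $|\Pi'-\Pi|\le w$, and so $\Pi'(C)\subset B_0$ for small $w$. This proves all assertions except injectivity.

For injectivity, take the error in Lemma \ref{real} small compared with the distance between $\Phi(B_0)$ and $\Phi(\pa B_1)$. Let $x\in C$. The maps $\tilde\Phi$ and $\Phi\circ\Pi'$ on $\Pi'^{-1}(\operatorname{int}B_1)$ then have the same degree at the point $\tilde\Phi(x)$. The second map is injective, so this degree is at most $1$. The first has positive Jacobian, so $x$ is the only preimage.
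\end{proof}

\section{Entire positive solutions and approximation of arbitrary coordinates by principal coordinates}

\begin{lemma}\label{expand}
Let $U$ be an entire solution that is positive on a root polytope $P\supset P_{3\ell}$. Let $C\supset P$ be compact and let $\eps>0$. Then there is an entire solution $\tilde U$, equal to $U$ on $P_\ell$ and positive on $C$, with the following properties. On $P$ we have $|\tilde a-a|<\eps$ and $\dist(\tilde\Phi,\Phi)<\eps$. The set $\tilde\Phi(C)$ lies in the $\eps$-neighbourhood of $\Phi(P)$. If $\Phi$ is injective on $P$, then $\tilde\Phi$ is injective on $C$.
\end{lemma}

\begin{proof}
On any compact set, the orthogonal projection onto a half-space $\alpha\le c_\alpha$ defining $P$ coincides with a cut, and $c_\alpha\ge3\ell$. These projections fix $P$ and do not increase the distance to $P$. A full cycle of them strictly decreases the distance to $P$ of every point outside $P$. By compactness, some finite composition $\Pi_1\circ\dots\circ\Pi_N$ maps $C$ into any prescribed neighbourhood of $P$. We choose a small neighbourhood, on which $U$ is positive and, in the injective case, $\Phi$ is injective.

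Put $C_i=\Pi_{i+1}\circ\dots\circ\Pi_N(C)$, so that $C_{i-1}=\Pi_i(C_i)$ and $C_i\supset P$. Apply Proposition \ref{cut} to $\Pi_i$ and $C_i$ for $i=1,\dots,N$ in turn.
\end{proof}

\begin{theorem}\label{main}
Let $n\ge3$ and $K\in\R$. Let $U$ be an entire solution of \eqref{gsg} that is positive on a root polytope $P$. Let $x_0\in\operatorname{int}P$ and $\eps>0$. Then there is an entire solution $\tilde U$ that is positive on all of $\R^n$ and has the following properties:

{\rm (a)} $|\tilde a-a|<\eps$ and $\dist(\tilde\Phi,\Phi)<\eps$ on $P$;

{\rm (b)} $\tilde\Phi(\R^n)$ lies in the $\eps$-neighbourhood of $\Phi(P)$;

{\rm (c)} $\tilde\Phi$ is injective if $\Phi$ is injective on $P$;

{\rm (d)} $\tilde U=U$ near $x_0$.

\noindent If {\rm (d)} is omitted, $\tilde U$ can be chosen real-analytic. Every germ of a positive solution is the germ of an entire positive solution.
\end{theorem}

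\begin{proof}
We may assume that $x_0=0$. Choose $\ell_1$ with $P\subset P_{\ell_1/C_0}$, and put $\ell_k=2^{k-1}\ell_1$. Lemma \ref{expand}, with small $\ell$ and $C=P_{3\ell_1}$, gives a solution $U_1$ that is positive on $P_{3\ell_1}$.

Given $U_k$, positive on $P_{3\ell_k}$, apply the lemma with the polytope $P_{3\ell_k}$, with $\ell=\ell_k$, and with $C=P_{3\ell_{k+1}}$. We obtain $U_{k+1}$, positive on $P_{3\ell_{k+1}}$ and equal to $U_k$ on $P_{\ell_k}$. The sequence is eventually constant on every compact set. Its limit is therefore an entire positive solution. If the errors have sum less than $\eps$, the limit satisfies (a)--(d).

For the analytic version we make the Cauchy data of every $U_k$ polynomial. By Corollary \ref{cauchy}, positivity, the estimates, and the injectivity of the developing map on a compact set survive uniformly small changes of the data. For $U_1$ we use the Weierstrass theorem.

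Suppose that $U_k$ has polynomial data. The data of the smooth solution $U_{k+1}$ agree with these polynomials on the segment $V_1\cap P_{\ell_k}$. Extend them by the same polynomials to the complex disc $\Delta_k$ that has this segment as its diameter. By Mergelyan's theorem, we can approximate the resulting functions by real polynomials, uniformly on the union of $\Delta_k$ and an arbitrarily long real segment. We redefine $U_{k+1}$ by these data.

If the errors decrease fast enough, the data converge locally uniformly on $\mathbb C$. The limiting data define a real-analytic solution. On $P_{\ell_k/C_0}$ it is as close to $U_k$ as we wish. Hence it is positive and satisfies (a)--(c).

The last assertion follows from (d) and the extension of germs in Corollary \ref{cauchy}.
\end{proof}

It remains to determine which domains and coordinates can occur. Let $\mathcal S$ be the closure, for locally uniform convergence, of the set of finite compositions of cuts with arbitrary $\alpha$, $c$, $L$. It is a semigroup of 1-Lipschitz maps, invariant under conjugation by dilations.

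After a translation of the origin, Proposition \ref{cut} applies to any cut. By repeating it, we obtain the following statement.

\medskip\noindent$(*)$ {\it Let $\Pi\in\mathcal S$ and let $C$ be compact. Suppose that an entire solution is positive, with injective developing map $\Phi$, on $\Pi(C)$. Then there is an entire solution that is positive on $C$ and whose developing map is injective on $C$ and arbitrarily close to $\Phi\circ\Pi$ there.}
\medskip

The next lemma is a real analogue of the approximation of automorphisms by shears due to Anders\'en and Lempert \cite{AL}. Let $\mathcal G$ be the set of maps $g$ such that $x\mapsto g(x/\lambda)$ belongs to $\mathcal S$ for some $\lambda>0$.

\begin{lemma}\label{shear}
Every smooth orientation-preserving embedding of a compact convex body in $\R^n$ is a uniform limit of elements of $\mathcal G$.
\end{lemma}

\begin{proof}
The set $\mathcal G$ contains all dilations. It is a semigroup, because $\mathcal S$ is invariant under conjugation by dilations. The semigroup $\mathcal S$ contains all maps $x\mapsto x-\frac12h(\alpha(x))\alpha$ with $0\le h'\le1$, since $h$ can be approximated by functions with slopes $0$ and $1$. In particular, it contains $\exp(-t\,\alpha\otimes\alpha)$ for $t\ge0$.

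For $n\ge3$ the matrices $\alpha\otimes\alpha$ span the symmetric matrices, and their sum is a multiple of the identity. So every symmetric matrix is a scalar matrix plus a combination of them with negative coefficients. By the Lie product formula, $\mathcal G$ contains all positive definite matrices. Hence it contains the group $GL^+(n,\R)$, which they generate.

Let $h\in C_c^\infty(\R)$. The flow of the vector field $h(\alpha(x))\alpha$, followed by a strong linear contraction along $\alpha$, lies in $\mathcal S$. So this flow lies in $\mathcal G$. By linear conjugation, so does the flow of $h(\xi(x))v$ for every linear form $\xi$ and vector $v$ with $\xi(v)\ne0$.

Polynomials are linear combinations of powers of linear forms. Therefore, on any compact set, every polynomial vector field is a finite sum of such fields. An orientation-preserving embedding of a convex body is isotopic to the inclusion, so it is the time-one map of a time-dependent vector field. Approximate this field by fields that are polynomial in $x$ and piecewise constant in time, and apply the product formula for flows.
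\end{proof}

\begin{theorem}\label{hprinciple}
Let $n\ge3$ and $K\in\{-1,0\}$. Let $\psi$ be a smooth embedding of the closed unit ball $B^n$ in $Q^n_K$, and let $\eps>0$. Then \eqref{gsg} has a real-analytic solution, positive on all of $\R^n$, with the following properties. Its developing map $\Phi$ is a diffeomorphism of $\R^n$ onto a domain in the $\eps$-neighbourhood of $\psi(B^n)$, and for some $\lambda>0$
\[
\dist\big(\Phi(\lambda x),\psi(x)\big)<\eps\qquad\text{for all }x\in B^n .
\]
\end{theorem}

\begin{proof}
For $K=0$ let $U_0$ be a constant positive solution. For $K=-1$ let $U_0$ be the classical pseudosphere of Schur,
\[
a_1=\tanh x_1,\qquad a_j=-f_{1j}=\frac1{\sqrt{n-1}\,\cosh x_1}\quad(j\ge2),
\]
with all other $f_{ij}$ equal to zero. It is an entire solution and is positive for $x_1>0$. With $\varrho=\log\cosh x_1$, its metric is $d\varrho^2+e^{-2\varrho}\sum_{j\ge2}dx_j^2/(n-1)$. Thus the developing map $\Phi_0$ takes the set of positivity diffeomorphically onto $E^n$ in the first case, and onto an open horoball in the second.

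Extend $\psi$ to an embedding of a root polytope $P\supset B^n$, with image in a small neighbourhood of $\psi(B^n)$. Composing $\Phi_0$ with an isometry, we may assume that $\Phi_0^{-1}\circ\psi$ is defined on $P$ and preserves orientation. By Lemma \ref{shear}, this map is uniformly close on $P$ to some $g\in\mathcal G$.

Apply $(*)$ to $\Pi(x)=g(x/\lambda)$ and $C=\lambda P$. Then apply the analytic version of Theorem \ref{main} to the resulting solution and the root polytope $\lambda P$.
\end{proof}

If $\psi$ parametrizes a geodesic ball, then for small $\eps$ the image of $\Phi$ contains any given smaller concentric ball, by a degree argument. The Cartan--Moore correspondence now gives the geometric form of our results.

\begin{corollary}
Let $n\ge3$. Between any two concentric balls of $H^n$ there is a domain with a real-analytic isometric immersion in $E^{2n-1}$ whose principal coordinates map the domain diffeomorphically onto $\R^n$. All asymptotic lines of this immersion have infinite length in both directions. The volume of a coordinate cube of such an immersion has no universal upper bound.

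Likewise, between any two concentric balls of $E^n$ there is a domain with a real-analytic isometric immersion in $S^{2n-1}\subset E^{2n}$, as a flat torsionless submanifold, whose principal coordinates map the domain diffeomorphically onto $\R^n$.
\end{corollary}

\end{document}
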